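\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notations}[theorem]{Notations}

\newcommand{\ic}{\mathcal I}
\newcommand{\oc}{\mathcal O}
\newcommand{\cc}{\mathcal C}
\newcommand{\dc}{\mathcal D}
\newcommand{\hc}{\mathcal H}
\newcommand{\bc}{\mathcal B}
\newcommand{\Ps}{\mathbb P}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bH}{\mathbb H}
\newcommand{\van}{\mathrm{van}}
\newcommand{\pH}{{}^pH}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}

\title[Monodromy in every degree]{Monodromy of the hypersurfaces containing a subscheme, in every degree}
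\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be a closed subscheme of a smooth complex projective variety $Y$ of dimension $m+1$, and suppose that the general hypersurface section $X$ of degree $d$ through $Z$ is smooth. When $Z$ is defined by equations of degree less than $d$, Di Gennaro and Franco proved that the monodromy is irreducible on the part of $H^m(X;\bQ)$ which comes neither from $Y$ nor from $Z$. We decompose this representation into irreducibles for every $d$. If $Z$ satisfies just one equation of degree $d-1$, it splits into two parts. The first is absolutely irreducible, with monodromy group either finite or Zariski dense in the orthogonal or symplectic group. The second is computed by the homology of $B\cap X$, where $B$ is the base locus of $|\ic_Z(d-1)|$. In particular irreducibility holds as soon as $\dim(B\setminus Z)\leq (m+1)/2$, and this bound is sharp for every $m$.
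\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine what becomes of the irreducibility theorem of \cite{DGF} when its hypothesis on the degree is removed.

Let $Y\subseteq\Ps^N$ be a smooth connected complex projective variety of dimension $n=m+1\geq2$, let $Z\subset Y$ be a closed subscheme, and let $d$ be a positive integer such that the general member $X$ of $|\ic_Z(d)|$ is smooth. Coefficients are rational unless otherwise stated. For a closed subset $T\subseteq X$, let $N_T\subseteq H^m(X)$ be the sum of $H^m(Y)$ and of the image of $H_m(T)\to H_m(X)\cong H^m(X)$. We denote by $H^m(X)^{\van}_{\perp T}$ the orthogonal complement of $N_T$. When $2\dim T\leq m$, the image of $H_m(T)$ is spanned by the classes of the components of $T$ of dimension $m/2$.

Suppose that $\ic_Z(\delta)$ is globally generated. Otwinowska conjectured that the monodromy representation on $H^m(X)^{\van}_{\perp Z}$ is irreducible for $d\geq\delta+1$, and proved it for large $d$ (\cite{Ot}; see \cite{OS}, 0.2). The case of a smooth $Z$ is due to Voisin (\cite{OS}, 1.6). Otwinowska and Saito \cite{OS} settled the range $d\geq\delta+2$, and Di Gennaro and Franco \cite{DGF} the whole conjecture. They also pointed out that the statement is false for $d=\delta$. Related Noether--Lefschetz theorems with base locus can be found in \cite{Lo}, \cite{BN}, \cite{DGF2}, \cite{DGF3}, \cite{DGF4}. We know of no general description of the representation for $d\leq\delta$.

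Replacing $Z$ by the base scheme of $|\ic_Z(d)|$ changes neither $|\ic_Z(d)|$ nor $|\ic_Z(d-1)|$. So the borderline case $d=\delta$ is in fact the general one, and \emph{from now on we assume that $\ic_Z(d)$ is globally generated}. We make no assumption on the dimension or the singularities of $Z$. For a rational vector space $P$ with a non-degenerate symmetric or alternating form, $\Aut(P)$ denotes the orthogonal or symplectic group of $P\otimes\bC$.

\begin{theorem}\label{main}
Let $d\geq2$, let $B$ be the base locus of $|\ic_Z(d-1)|$, and assume $B\neq Y$. For general $X\in|\ic_Z(d)|$ put $P:=H^m(X)^{\van}_{\perp B\cap X}$, and write $H^m(X)^{\van}_{\perp Z}=P\perp R$.

{\rm(i)} The monodromy representation $P$ is zero or absolutely irreducible. It is not zero if $h^{m,0}(X)>h^{m,0}(Y)$.

{\rm(ii)} The representation $R$ is the direct sum of the nontrivial composition factors of the monodromy representation on $H_m(B\cap X)$.

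{\rm(iii)} If $P$ is of pure Hodge type $(m/2,m/2)$, its monodromy group is finite. Otherwise the Zariski closure of the monodromy group of $H^m(X;\bC)$ is $\Aut(P)\times\mathbf G_R$, where $\mathbf G_R$ is the Zariski closure of the monodromy group of $R$.
\end{theorem}

Thus, when $P\neq0$, \emph{the representation $H^m(X)^{\van}_{\perp Z}$ is irreducible if and only if the monodromy is unipotent on $H_m(B\cap X)$}. A count of dimensions gives:

\begin{corollary}\label{bound}
If $d\geq 2$ and $\dim(B\setminus Z)\leq(m+1)/2$, then $H^m(X)^{\van}_{\perp Z}$ is zero or absolutely irreducible. Unless it is of pure type $(m/2,m/2)$, its monodromy group is Zariski dense in the orthogonal or symplectic group.
\end{corollary}

The irreducibility theorem of \cite{DGF} is contained in the case $B\setminus Z=\emptyset$. For surfaces in $\Ps^3$, for instance, it is now enough that $Z$ lie on two surfaces of degree less than $d$ with no common component. In the Appendix we show that the bound $(m+1)/2$ is sharp for every $m$. We also show that the variable cohomology of \emph{any} linear system on $\Ps^{m-1}$ with smooth general member occurs as $R$.

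There remains the case $B=Y$, in which $d$ is the least degree of a hypersurface through $Z$. It is covered by the next theorem, which holds for all linear systems. For an irreducible subvariety $S$ of dimension $s$ of a projective space, an irreducible local system $L$ on a dense open subset of $S$, and a general hyperplane $H$, put
\[
V(S,L):=\Coker\big(IH^{s-1}(S,L)\to IH^{s-1}(S\cap H,L)\big).
\]
As $H$ varies this is a monodromy representation. It is zero if $s=0$.

\begin{theorem}\label{dec}
Let $\Lambda\subseteq|\oc_Y(d)|$ be a linear system of positive dimension whose general member $X$ is smooth. Let $U\subseteq Y$ be a dense Zariski open set containing no base point, and let $\varphi:U\to\Ps:=\Lambda^*$ be the associated morphism. Decompose the pure perverse sheaf $\Gr^W_n\pH^0(\mathbf R\varphi_!\bQ_U[n])$, over $\bC$, as a sum of simple ones $IC(S_\alpha,L_\alpha)$.

{\rm(i)} As monodromy representations,
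\[
H^m(X;\bC)^{\van}_{\perp X\setminus U}\cong\bigoplus_\alpha V(S_\alpha,L_\alpha).
\]
Each summand is zero or irreducible, and two nonzero summands are isomorphic if and only if the corresponding perverse sheaves are.

{\rm(ii)} Suppose that, for every irreducible subvariety $S\subseteq\Ps$ of positive dimension, the fibre $F_S$ of $\varphi$ over a general point of $S$ is empty or satisfies $2\dim F_S+\dim S\leq n$. Then the $S_\alpha$ of positive dimension are the $S$ for which equality holds. The $L_\alpha$ with support $S$ are the irreducible summands, with multiplicities, of the permutation local system on the top-dimensional components of $F_S$.
\end{theorem}

For $\Lambda=|\ic_Z(d)|$ and $U=Y\setminus Z$ this decomposes $H^m(X;\bC)^{\van}_{\perp Z}$ in every degree. When $B=Y$ we obtain in this way the irreducible constituents, but we do not determine the Zariski closure of the monodromy group.

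Parts (i) and (ii) of Theorem \ref{main} follow from Theorem \ref{dec}. Part (iii) rests on the following result. It should be compared with \cite{DGF}, Theorem 1.1, where $G$ is smooth and the conclusion is irreducibility.

\begin{theorem}\label{ci}
Let $d\geq2$, let $X=\{f=0\}\in|\oc_Y(d)|$ be smooth, and let $G=\{g=0\}\in|\oc_Y(d-1)|$ be arbitrary, possibly reducible or non-reduced. Let $\Gamma$ be the monodromy group on $V:=H^m(X)^{\van}_{\perp G\cap X}$ of the family of smooth divisors $\{f=gh\}$, where $h$ is a linear form. If $V$ is of pure type $(m/2,m/2)$ then $\Gamma$ is finite. Otherwise $\Gamma$ is Zariski dense in $\Aut(V)$.
\end{theorem}

Theorem \ref{dec} combines weights with Brylinski's theory of the Radon transform \cite{Br}. The use of this transform, or of the Fourier transform, to prove irreducibility is due to Brylinski and Katz (see \cite{Ka2}). For Theorem \ref{ci} we follow \cite{DGF} in viewing the divisors as hyperplane sections of a variety with isolated singularities. We then need to extend to such a variety Deligne's density theorem for Lefschetz pencils (\cite{Weil}, I, 5.10 and II, 4.4). The difficulty is that the fundamental group is no longer generated by loops around tangent hyperplanes, so that an irreducible representation might be imprimitive.

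We first deduce Theorem \ref{main} from Theorems \ref{dec} and \ref{ci}. The density theorem is proved in Section 3, and Theorems \ref{dec} and \ref{ci} in Section 4.

\section{Proof of Theorem \ref{main} as a consequence of Theorems \ref{dec} and \ref{ci}}

We start with some preliminaries, which are used throughout the paper.

\begin{notations}\label{not}
(i) Monodromy is always taken over a sufficiently small dense Zariski open subset of the parameter space. Shrinking it does not change monodromy groups. We write $A\sim A'$ if two representations have the same nontrivial composition factors, with multiplicities. If both are semisimple without nonzero invariants, this means $A\cong A'$. Recall that $H^m(X)$ is semisimple (\cite{Hodge}, 4.2.6).

(ii) The space $N_T$ is a sub-Hodge structure containing $H^m(Y)$, and the orthogonal complement of $H^m(Y)$ is primitive. By the Hodge--Riemann relations the intersection form is non-degenerate on $N_T$, so $H^m(X)=N_T\perp H^m(X)^{\van}_{\perp T}$.

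(iii) Let $\Ps$ be a projective space of dimension $r\geq1$, and let $p_1,p_2$ be the projections of the incidence variety $\mathcal F\subset\Ps\times\Ps^*$. The Radon transform of a constructible complex $K$ on $\Ps$ is $\Rad(K):=\mathbf Rp_{2*}p_1^*K[r-1]$. Its stalk at $H$ in degree $j+1-r$ is $\bH^j(H,K):=\bH^j(H,K|_H)$. We use the following facts (\cite{Br}; see also \cite{KW}, Chapter IV).

\begin{itemize}
\item[(R1)] If $K$ is perverse, then $\pH^j\Rad(K)$ is constant for $j\neq0$. Hence, for general $H$, the monodromy on $\bH^j(H,K)$ is trivial for $j\neq-1$.
\item[(R2)] The functor $\pH^0\Rad$ induces an equivalence between the categories of perverse sheaves on $\Ps$ and on $\Ps^*$, each taken modulo the constant ones.
\end{itemize}

\noindent For $K$ perverse put $V(K):=\Coker(\bH^{-1}(\Ps,K)\to\bH^{-1}(H,K))$, with $H$ general. Then $V(IC(S,L))=V(S,L)$. Weights and the Decomposition Theorem are those of mixed Hodge modules \cite{Sa}.
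\end{notations}

\begin{lemma}\label{radon}
Let $K$ and $K'$ be simple summands of complexified pure Hodge modules on $\Ps$. Then $V(K)$ is zero, or irreducible and nontrivial. If $V(K)\cong V(K')\neq0$, then $K\cong K'$.
\end{lemma}

\begin{proof}
By the Decomposition Theorem for $p_2$, the representation $\bH^{-1}(H,K)$ is semisimple, and its invariants come from $\bH^{-1}(\mathcal F,p_1^*K)$. As $p_1$ is a projective bundle, this group is a sum of terms $\eta^a\cdot\bH^{-1-2a}(\Ps,K)$, where $\eta$ is the hyperplane class of $\Ps^*$. Since $\eta$ vanishes on the fibres of $p_2$, the invariants come from $\bH^{-1}(\Ps,K)$. So $V(K)$ is the sum of the nontrivial composition factors of $\bH^{-1}(H,K)$.

If $K$ is constant there are none. Otherwise, by (R2), $\pH^0\Rad(K)$ has exactly one non-constant composition factor, and this factor determines $K$. Its generic stalk is $V(K)$. A simple perverse sheaf with nonzero generic stalk is the intersection complex of an irreducible local system, and the lemma follows.
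\end{proof}

The next lemma adapts an argument of \cite{DGF}, 4.2.

\begin{lemma}\label{inv}
Let $\Lambda$ be as in Theorem \ref{dec}, with base locus $T$. For a smooth $X\in\Lambda$, the invariant subspace of $H^m(X)$ is $N_T$.
\end{lemma}

\begin{proof}
Clearly $N_T$ consists of invariants. Let $\mathcal X\subset Y\times\Lambda$ be the universal divisor. Its part $\mathcal X'$ over $Y\setminus T$ is a projective bundle. An invariant class $c$ extends to a desingularization of $\mathcal X$ (\cite{Hodge}, 4.1.1), so $c|_{X\setminus T}$ extends to $\mathcal X'$. As in the previous proof, $c|_{X\setminus T}$ then comes from $H^m(Y\setminus T)$. By strictness it comes from $W_mH^m(Y\setminus T)$, that is, from a class $c'\in H^m(Y)$. Now $c-c'$ vanishes on $X\setminus T$, so it lies in the image of $H_m(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\Lambda=|\ic_Z(d)|$ and $U=Y\setminus B$. Given two points of $U$, there is a $g\in H^0(\ic_Z(d-1))$ vanishing at neither, and the products of $g$ with linear forms separate them. So $\varphi:U\to\Ps$ is an injective morphism. Let $S$ be the closure of its image.

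(i) By Theorem \ref{dec} we have $P\otimes\bC\cong V(S,\bC)$, which is zero or irreducible. The image of $H_m(B\cap X)$ has no component of type $(m,0)$, because $B\cap X\neq X$. This gives the second assertion.

(ii) By Lemma \ref{inv} the semisimple representation $R\cong N_{B\cap X}/N_Z$ has no invariants. Moreover $R\sim\operatorname{Im}(H_m(B\cap X)\to H_m(X))$. The kernel of this map is a quotient of the Borel--Moore group $H^{BM}_{m+1}(X\cap U)$, which is dual to
\[
H_c^{m+1}(X\cap U)=\bH^0(H,\cc),\qquad \cc:=\mathbf R\varphi_!\bQ_U[n].
\]
Here $H\subset\Ps$ is the hyperplane corresponding to $X$. Since $\varphi$ is injective, $\pH^j\cc=0$ for $j>0$. So $\bH^0(H,\cc)$ is filtered by subquotients of the groups $\bH^a(H,\pH^{-a}\cc)$ with $a\geq0$, and these are trivial representations by (R1). Therefore $R\sim H_m(B\cap X)$.

(iii) Fix $G\in|\ic_Z(d-1)|$, and then take $X$ general. Since $B\subseteq G$, we have $H^m(X)^{\van}_{\perp G\cap X}\subseteq P$. By Theorem \ref{dec} for the open set $Y\setminus G$, the complexification of the smaller space is also $V(S,\bC)$. So the two spaces are equal, and $N_{G\cap X}=N_Z\perp R$.

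If $P$ is of type $(m/2,m/2)$, then the monodromy preserves a definite lattice in $P$, so it is finite. Otherwise consider the divisors $\{f=gh\}$ of Theorem \ref{ci}. They belong to $\Lambda$, and their monodromy group is trivial on $N_{G\cap X}$ and dense in $\Aut(P)$. Hence the Zariski closure of the monodromy group of $\Lambda$ contains $\Aut(P)\times\{1\}$. It lies in $\Aut(P)\times\mathbf G_R$ and maps onto $\mathbf G_R$, so it is the whole product.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bound}]
The hypothesis implies $B\neq Y$. The monodromy on $H_*(Z)$ is trivial, so Theorem \ref{main}, (ii), gives
\begin{equation}\label{BM}
R\sim H_m^{BM}\big((B\setminus Z)\cap X\big).
\end{equation}
As $\Lambda$ has no base points outside $Z$, the set $(B\setminus Z)\cap X$ has dimension less than $m/2$. Hence $R=0$.
\end{proof}

The following consequences apply to all cases of Theorem \ref{main} with $m=2$. The second also applies to all cases with $m=4$.

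\begin{corollary}
In the situation of Theorem \ref{main}, let $m$ be even.

{\rm(i)} Suppose $\dim(B\setminus Z)\leq m/2+1$. Then $R$ is the sum, over the components $E$ of $B\setminus Z$ of dimension $m/2+1$, of the permutation representations on the components of $E\cap X$, each taken modulo its invariants. So $R=0$ if and only if each $E\cap X$ is irreducible or empty.

{\rm(ii)} Suppose $\dim(B\cap X)\leq m/2+1$. Unless $P$ is of type $(m/2,m/2)$, the Hodge classes in $H^m(X)$, for very general $X$, are spanned by algebraic classes and by the Hodge classes of $Y$.
\end{corollary}

\begin{proof}
(i) This follows from (\ref{BM}). The action on the components of $E\cap X$ is transitive, because the universal divisor over $E$ is irreducible.

(ii) For very general $X$ the Hodge classes in $P$ form a proper subrepresentation, which must be zero. By \cite{Hodge}, 8.2.8, and the semisimplicity of polarizable Hodge structures, the Hodge classes in $N_{B\cap X}$ come from Hodge classes on $Y$ and on desingularizations of the components of $B\cap X$. The latter have degree $0$ or $2$, so they are algebraic.
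\end{proof}

\section{A Density Theorem}

Let $Q\subseteq\Ps=\Ps^r$ be an irreducible, reduced, non-degenerate projective variety of dimension $n=m+1\geq2$, with isolated singular points $q_1,\dots,q_s$. Let $Q^*\subset\Ps^*$ be its dual variety, and let $\hc_i\subset\Ps^*$ be the hyperplane dual to $q_i$. Outside $\dc:=Q^*\cup\hc_1\cup\dots\cup\hc_s$ the hyperplane sections $Q_t$ are smooth. There is an orthogonal decomposition of Hodge structures $H^m(Q_t)=I\perp V$, where $I$ is the invariant subspace. Let $\Gamma\subset\Aut(V)$ be the monodromy group.

A \emph{meridian} of a component of $\dc$ is a loop which follows a path, turns once around a general point of that component, and comes back. By \emph{vanishing cycles} we mean only those attached to meridians of $Q^*$. There are none unless $Q^*$ is a hypersurface. We use the following result of Di Gennaro and Franco (\cite{DGF}, Theorem 3.1):
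\begin{equation}\label{span}
V\text{ \emph{is spanned by the vanishing cycles.}}
\end{equation}

\begin{theorem}\label{dense}
Let $Q$ be as above. If $m\leq2$, assume that all the $q_i$, with at most one exception, are hypersurface singularities whose quadratic part has rank at least $2$. If $V$ is of pure type $(m/2,m/2)$, then $\Gamma$ is finite. Otherwise $\Gamma$ is Zariski dense in $\Aut(V)$.
\end{theorem}

For surfaces, the related question of the endomorphisms of the Jacobian of $Q_t$ is studied in \cite{CG}.

\begin{notations}\label{blocks}
(i) We may assume $V\neq0$. By (\ref{span}), $Q^*$ is then a hypersurface, and in particular $Q\neq\Ps$. By biduality $Q^*$ is not a hyperplane. Moreover, the section given by a general point of $Q^*$ has a single singular point, which is an ordinary double point lying in the smooth locus of $Q$. Since $Q^*$ is irreducible, the vanishing cycles form one $\Gamma$-orbit up to sign. We denote by $\tau_e(v)=v\pm\langle v,e\rangle e$ the Picard--Lefschetz transformation of a vanishing cycle $e$.

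(ii) Consider the equivalence relation on vanishing cycles generated by $\langle e,e'\rangle\neq0$. We call \emph{blocks} the spans $V_1,\dots,V_k$ of its classes. They are mutually orthogonal and span $V$. So $V=V_1\perp\dots\perp V_k$, and each block is non-degenerate. The group $\Gamma$ permutes the blocks transitively. The transformation $\tau_e$ preserves every block, and it is nontrivial exactly on the block containing $e$.

(iii) Let $J$ be the set of those $i$ for which a meridian of $\hc_i$ moves some block. The action on the blocks defines a connected unramified covering of degree $k$ of $\Ps^*\setminus\bigcup_{i\in J}\hc_i$. By the Riemann Existence Theorem it extends to a finite morphism $\pi:\Sigma\to\Ps^*$, with $\Sigma$ normal and irreducible. Affine space is simply connected, so $k\geq2$ implies $|J|\geq2$.
\end{notations}

The main point is the following.

\begin{proposition}\label{one}
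If $\Gamma$ is infinite, there is only one block.
\end{proposition}

We first show that this implies the theorem.

\begin{proof}[Proof of Theorem \ref{dense}]
By (R1) for the intersection complex of $Q$, the monodromy on $H^{m-2}(Q_t)$ is trivial. So $V$ is primitive. If $V$ is of type $(m/2,m/2)$, it is therefore definite, and $\Gamma$ is finite. Conversely, if $\Gamma$ is finite, it preserves the Hodge decomposition, by the Theorem of the Fixed Part (\cite{Hodge}, 4.1.2) on a finite covering. Then each line $\bQ e=\operatorname{Im}(\tau_e-1)$ is a sub-Hodge structure, and $V$ is of type $(m/2,m/2)$ by (\ref{span}).

Now let $\Gamma$ be infinite. A nonzero subspace of $V\otimes\bC$ which is stable under all the $\tau_e$ contains a vanishing cycle, hence its whole block. By Proposition \ref{one} it is $V\otimes\bC$.

The identity component $\mathbf G^\circ$ of the Zariski closure of $\Gamma$ is nontrivial and semisimple (\cite{Hodge}, 4.2.9). So there is an irreducible $\mathbf G^\circ$-submodule $A\subseteq V\otimes\bC$ of dimension at least $2$. Each $\tau_e$ normalizes $\mathbf G^\circ$ and fixes a hyperplane pointwise. Thus $\tau_e(A)$ is an irreducible submodule meeting $A$ nontrivially, and so it equals $A$. Hence $A=V\otimes\bC$.

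An irreducible semisimple Lie algebra of endomorphisms which is normalized by a pseudo-reflection is $\mathfrak{sl}$, $\mathfrak{so}$ or $\mathfrak{sp}$ (\cite{Ka1}, Theorem 1.4). Since $\mathbf G^\circ$ preserves the intersection form, it is the identity component of $\Aut(V)$. When $m$ is even, the $\tau_e$ lie in the other component.
\end{proof}

For the proof of Proposition \ref{one} we need two lemmas.

\begin{lemma}\label{local}
{\rm(i)} The hyperplanes $H$ such that $Q\cap H$ has non-isolated singularities lie in a closed subset of $\Ps^*$ of codimension at least $3$.

{\rm(ii)} Suppose $Q\cap H$ has isolated singularities, and let $\bc\subset\Ps^*$ be a small ball centred at $H$. For each $\hc_i$ through $H$, let $\gamma_i$ be the monodromy along a meridian of $\hc_i$ in $\bc\setminus\dc$, all with the same base point. Then $(\gamma_i-1)(\gamma_j-1)=0$ for $i\neq j$. In particular the $\gamma_i$ commute.
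\end{lemma}

\begin{proof}
(i) The conormal variety of $Q$ is irreducible of dimension $r-1$, and it maps onto the hypersurface $Q^*$. The fibres of positive dimension fill a subset of dimension at most $r-2$, whose image has dimension at most $r-3$.

(ii) Choose disjoint Milnor balls around the singular points of $Q\cap H$, and let $D_i$ be the one around $q_i$. Outside these balls the family of sections is differentiably trivial over $\bc$. A meridian of $\hc_i$ bounds a disc in $\bc$ over which the only singular point of a section is $q_i$. So its monodromy is represented by a diffeomorphism which is the identity outside $D_i$. For any homology class $c$, the class $(\gamma_j-1)c$ is thus represented by a cycle in $D_j$, and this cycle is fixed by $\gamma_i$.
\end{proof}

\begin{lemma}\label{all}
If $i\in J$, a meridian of $\hc_i$ moves every block.
\end{lemma}

\begin{proof}
Let $\lambda\subset\hc_i$ be a general line. By Lemma \ref{local}, (i), all the sections parametrized by $\lambda$ have isolated singularities. Fix $H\in\lambda$ and a small ball $\bc$ around it. The group $\pi_1(\bc\setminus\bigcup_j\hc_j)$ is generated by one meridian for each $\hc_j$ through $H$. By Lemma \ref{local}, (ii), it acts on the blocks through an abelian group. In particular all the meridians of $\hc_i$ in $\bc$ induce the same permutation $\sigma$.

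Since $\Sigma$ is normal, the points of $\pi^{-1}(H)$ correspond to the orbits of this abelian group. On a given orbit all the cycles of $\sigma$ have the same length. This length defines a function on $\pi^{-1}(\lambda)$. The function is locally constant, because the orbit attached to a nearby point is contained in the given one.

The inverse image of a line under a surjective morphism from an irreducible projective variety to a projective space is connected (\cite{La}, Theorem 3.3.3). So the length is constant. It is not $1$, because $i\in J$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{one}]
Suppose that $\Gamma$ is infinite and $k\geq2$, so that $|J|\geq2$.

\smallskip\noindent\emph{Step 1: we have $m\geq3$.}
Otherwise we may choose $i\in J$ such that $q_i$ is a hypersurface singularity with quadratic part of rank at least $2$. The general hyperplane section through $q_i$ has the same property at $q_i$. So it has a node if $m=1$, and a singularity of type $A$ if $m=2$. The intersection form on its Milnor lattice is zero in the first case and negative definite in the second.

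Let $\gamma$ be the local monodromy around this section. The image of $\gamma-1$ lies in the span of the image of the Milnor lattice. If $V_a$ is a block moved by $\gamma$, then
\[
\langle\gamma v-v,\gamma v'-v'\rangle=2\langle v,v'\rangle\qquad(v,v'\in V_a).
\]
For $m=1$ this contradicts the non-degeneracy of $V_a$. For $m=2$ it shows that $V_a$, and hence $V$, is negative definite. Then $\Gamma$ is finite, again a contradiction.

\smallskip\noindent\emph{Step 2: we have $|J|=2$ and $k=2$.}
Let $i\neq j$ be in $J$. Take any $H\in\hc_i\cap\hc_j$ whose section has isolated singularities, and take $\gamma_i,\gamma_j$ as in Lemma \ref{local}. For $0\neq v\in V_a$ we have
\[
\gamma_i\gamma_jv+v=\gamma_iv+\gamma_jv.
\]
Each term lies in a single block, and by Lemma \ref{all} the right-hand side has no component in $V_a$. Hence $\gamma_i\gamma_jv=-v$, and both sides vanish. So on $V$ we get
\begin{equation}\label{minus}
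\gamma_j=-\gamma_i,\qquad\gamma_i^2=1.
\end{equation}

Suppose $J$ contains a third index $l$, and let $\Pi$ be the line or plane spanned by $q_i,q_j,q_l$. By Bertini's theorem, the section by a general hyperplane $H\supset\Pi$ is smooth outside $\Pi\cup\Sing(Q)$. To be tangent to $Q$ at a given smooth point imposes at least $n-2\geq2\geq\dim\Pi$ conditions on such hyperplanes. So $Q\cap H$ has isolated singularities. Applying (\ref{minus}) at $H$ to the three pairs gives $\gamma_i=-\gamma_j=\gamma_l=-\gamma_i$, which is absurd.

So we may assume $J=\{1,2\}$. The group $\pi_1(\Ps^*\setminus(\hc_1\cup\hc_2))$ is generated by a meridian of $\hc_1$, and (\ref{minus}) gives $k=2$. Let $\xi_1,\xi_2$ be vectors representing $q_1,q_2$, regarded as linear forms on $\Ps^*$. The covering $\pi$ is then given by $w^2=\xi_1/\xi_2$.

\smallskip\noindent\emph{Step 3: the tangent spaces of $Q$ meet the line $\ell:=\overline{q_1q_2}$.}
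At a general point of $Q^*$ the local vanishing cycle singles out one of the two blocks. This is a continuous section of the covering over a dense open subset of $Q^*$. So there is a rational function $w$ on $Q^*$ with $w^2=\xi_1/\xi_2$. It is not constant, because $Q^*$ is not a hyperplane.

The hyperplanes tangent to $Q$ at a general point $x$ form a linear space. On it the ratio of linear forms $\xi_1/\xi_2$ is a square, hence a constant. So $w$ comes from a non-constant rational function on $Q$, again denoted by $w$. The embedded tangent space $T_xQ$ contains the point
\[
y(x):=[\xi_1-w(x)^2\xi_2]\in\ell.
\]
It does not contain $\ell$, since $Q^*\neq\hc_1$. Therefore the projection from $\ell$ maps $Q$ onto a variety $Q'$ of dimension $n-1$. For general $x$, the closure $C_x$ of the fibre through $x$ is a reduced curve in the plane $\langle x,\ell\rangle$, and its tangent line at $x$ is $\overline{x\,y(x)}$.

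Fix a general $a\in\bC$, put $y:=[\xi_1-a^2\xi_2]$, and let $y^*\subset\Ps^*$ be the dual hyperplane. Choose $H^+,H^-\in Q^*$ with $w(H^\pm)=\pm a$, and let $x^\pm$ be their points of contact. Then $y(x^\pm)=y$. As $a$ is general, we may take $H^\pm$ and $x^\pm$ in any dense open subsets of $Q^*$ and $Q$ prescribed in advance. In particular $y^*$ meets $Q^*$ transversally at $H^\pm$.

Over $y^*\setminus\dc$ the covering splits into the sheets $w=\pm a$. So the local system $V$ splits there as $V^+\oplus V^-$. If $\tau^\pm$ is the local monodromy in $y^*$ at $H^\pm$, then by the definition of $w$:
\begin{equation}\label{pm}
\tau^\pm\text{ is nontrivial on }V^\pm\text{ and trivial on }V^\mp.
\end{equation}

\smallskip\noindent\emph{Step 4: for general $x$, the component of $C_x$ through $x$ is not a line.}
Otherwise $\overline{x\,y(x)}\subset Q$ for general $x$. Then $\ell\subset Q$, and $y$ is a smooth point of $Q$. Let $E^\pm$ be the closure of the component of $\{w=\pm a\}$ through $x^\pm$. These are two distinct prime divisors of $Q$. Their general points are joined to $y$ by lines of $Q$, so both lie in $T_yQ\cong\Ps^n$. Hence $\dim(E^+\cap E^-)\geq n-2\geq2$.

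Every hyperplane containing $T_yQ$ cuts on $Q$ a divisor which is singular along $E^+\cap E^-$. So $T_zQ=T_yQ$ for every smooth point $z$ of $Q$ in $E^+\cap E^-$. It follows that the Gauss map of a general hyperplane section of $Q$ contracts a curve. This is impossible, because the Gauss map of a smooth non-linear projective variety is finite, by Zak's theorem (\cite{La}, Section 3.4).

\smallskip\noindent\emph{Step 5: the projection from $y$.}
Let $\tilde Q$ be obtained from $Q$ by resolving the singular points, and by blowing up $y$ if $y\in Q$. The projection from $y$ is a morphism $\psi:\tilde Q\to\Ps^{r-1}$, and the hyperplanes of $\Ps^{r-1}$ are the points of $y^*$. The image of $\psi$ lies in the $n$-dimensional cone $\hat Q$ over $Q'$ whose vertex is the image of $\ell$. We describe $\psi$ over the points $z^\pm:=\psi(x^\pm)$.

Let $x\in Q$ be general. By Step 4 and biduality for plane curves, the line $\overline{x\,y(x)}$ is simply tangent to $C_x$ at $x$ and transversal to $C_x$ elsewhere. It also avoids $C_x\cap\ell$ and $\Sing(Q)$, and $y(x)$ is not constant as $x$ moves on its component of $C_x$. If $\ell\not\subset Q$, then $y(x)\notin Q$. If $\ell\subset Q$, the line is not contained in $T_{y(x)}Q$. Indeed, otherwise the general plane $\langle x,\ell\rangle$ would lie in $T_{y'}Q$ for infinitely many, hence for all, points $y'\in\ell\setminus\Sing(Q)$, and $Q$ would be linear.

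Apply this to $x=x^\pm$. The fibre $\psi^{-1}(z^\pm)$ is then the finite set $\overline{xy}\cap C_x$. By generic smoothness, $\tilde Q$ near this set and $\hat Q$ near $z^\pm$ are smooth of relative dimension one over the smooth locus of $Q'$. On the fibres, $\psi$ is the projection of $C_x$ from $y$. Hence $\psi:\tilde Q\to\hat Q$ is surjective, and over a neighbourhood of $z^\pm$ it is a finite map of manifolds. It has a simple fold at $x^\pm$, and it is unramified at the other points of the fibre.

So the monodromy group $\mathfrak G$ of the generically finite map $\psi$ is a transitive permutation group, and the local monodromies near $z^\pm$ are transpositions $s^\pm$. In a transitive group all transpositions are conjugate. Indeed they are the edges of a graph whose connected components are permuted transitively, and those in one component generate its full symmetric group. Since $s^\pm-1$ has rank one, we conclude that the complex permutation representation of $\mathfrak G$ has exactly one irreducible summand $\rho$ on which $s^+$ is nontrivial, and that the same $\rho$ is the only summand on which $s^-$ is nontrivial.

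\smallskip\noindent\emph{Step 6: conclusion.}
For general $H\in y^*$, the group $H^m(Q\cap H;\bC)$ embeds in $H^m(\psi^{-1}(H);\bC)=\bH^{-1}(H,\mathbf R\psi_*\bC[n])$. By the Decomposition Theorem, (R1) and Lemma \ref{radon}, each of its nontrivial irreducible summands has the form $V(K)$, for a simple perverse summand $K$ of $\mathbf R\psi_*\bC[n]$. By (\ref{pm}) and semisimplicity we may choose a summand $V(K^\pm)\subseteq V^\pm\otimes\bC$ on which $\tau^\pm$ is nontrivial. We claim that
\begin{equation}\label{same}
K^+\cong IC(\hat Q,\rho)\cong K^-.
\end{equation}

Suppose $K^+\not\cong IC(\hat Q,\rho)$. By Step 5, near $z^+$ the complex $K^+$ is then either zero or a shifted local system on the manifold $\hat Q$. The hyperplane $H^+$ does not contain $\ell$, so in $\Ps^{r-1}$ it misses the vertex of $\hat Q$ and is transversal to $\hat Q$ at $z^+$. Thus $H^+$ is non-characteristic for $K^+$ at $z^+$: none of its nonzero conormal vectors there lies in the micro-support of $K^+$.

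The divisor $\psi^{-1}(H^+)$ is $Q\cap H^+$, blown up at the smooth point $y$ if $y\in Q$. So it is smooth outside $x^+$. Therefore, away from $z^+$, the hyperplane $H^+$ is non-characteristic for $\mathbf R\psi_*\bC$, and hence for its summand $K^+$ (\cite{KS}, Proposition 5.4.4).

As $H^+$ is non-characteristic for $K^+$ everywhere, $\Rad(K^+)$ has locally constant cohomology sheaves near $H^+$ (\cite{KS}, Propositions 5.4.4 and 5.4.5). Then $\tau^+$ is trivial on $V(K^+)$, against our choice. The same argument applies to $K^-$, and (\ref{same}) is proved.

By (\ref{same}) we have $V(K^+)\cong V(K^-)$. But $\tau^+$ is nontrivial on the first and, by (\ref{pm}), trivial on the second. This contradiction proves the proposition.
\end{proof}

\section{Proof of Theorems \ref{dec} and \ref{ci}}

\subsection{The decomposition}

\begin{proof}[Proof of Theorem \ref{dec}]
Put $\cc:=\mathbf R\varphi_!\bQ_U[n]$, a complex of mixed Hodge modules of weights at most $n$, and put $K:=\Gr^W_n\pH^0\cc$. Let $H\subset\Ps$ be the hyperplane corresponding to $X$. Write $T:=X\setminus U$ and $M:=H^m(X)^{\van}_{\perp T}$.

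(i) In the exact sequence
\[
H^{m-1}(T)\to H_c^m(X\cap U)\to H^m(X)\to H^m(T)
\]
the first term has weights less than $m$. So $\Gr^W_mH^m_c(X\cap U)$ is the kernel of the last map, that is, the orthogonal complement of the image of $H_m(T)$. This kernel contains $M$, and the quotient embeds in the trivial representation $H^m(Y)$. By base change we obtain
\[
M\sim\Gr^W_mH_c^m(X\cap U)=\Gr^W_m\bH^{-1}(H,\cc).
\]

Filter $\cc$ by its perverse truncations, and then filter $\pH^0\cc$ by weights. For general $H$, applying $\bH^*(H,-)$ gives long exact sequences which are compatible with monodromy and with mixed Hodge structures. By (R1), a perverse sheaf contributes nontrivial composition factors only in degree $-1$. Therefore
\[
\Gr^W_m\bH^{-1}(H,\cc)\sim\Gr^W_m\bH^{-1}(H,\pH^0\cc)\sim\bigoplus_j\Gr^W_m\bH^{-1}(H,\Gr^W_j\pH^0\cc).
\]
For general $H$ the group $\bH^{-1}(H,\Gr^W_j\pH^0\cc)$ is pure of weight $j-1$. So only $j=n$ contributes, and $M\sim V(K)$.

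The set $T$ contains the base locus of $\Lambda$, so by Lemma \ref{inv} the semisimple representation $M$ has no invariants. By Lemma \ref{radon}, $V(K)\otimes\bC=\bigoplus_\alpha V(S_\alpha,L_\alpha)$ is also semisimple without invariants. Hence it is isomorphic to $M\otimes\bC$. The remaining assertions are contained in Lemma \ref{radon}.

(ii) The hypothesis implies that, outside a finite subset of $\Ps$, one has $\pH^j\cc=0$ for $j>0$. Let $i:S\hookrightarrow\Ps$ be an irreducible subvariety of dimension $s>0$, and work in a small Zariski neighbourhood of its generic point. The largest quotient of $\pH^0\cc$ supported on $S$ is $i_*\pH^0(i^*\pH^0\cc)$. Since $i^*$ is right exact, this is $i_*\pH^0(i^*\cc)=i_*L[s]$, where $L$ is the local system with stalk $H_c^{n-s}(F_S)$.

The stalk vanishes unless $2\dim F_S=n-s$. In that case it has a basis indexed by the top-dimensional components of $F_S$, and $L[s]$ is pure of weight $n$. So the quotient factors through $K$, and $i_*L[s]$ is the largest quotient of $K$ supported on $S$. As $K$ is semisimple, this is the sum of its simple summands with support $S$.
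\end{proof}

\subsection{The divisors through a complete intersection}
The variety $Q$ below is essentially the one used in \cite{DGF}, 4.1, for smooth $G$. The point is that its singularities remain isolated whatever $G$ is.

\begin{proof}[Proof of Theorem \ref{ci}]
We may assume that $Y$ spans $\Ps^N$. Adjoin a coordinate $t$, and consider in $\Ps^{N+1}$ the cone over $Y$, with vertex $v$. The complement of $v$ in the cone is the total space of $\oc_Y(1)$, which is smooth of dimension $n+1$. Let $Q$ be the closure of the divisor
\[
tg=f.
\]
Over $Y\setminus G$ this divisor is a graph. Over $G$ it is the union of the fibres over $G\cap X$. This union has dimension $n-1$, because $X$ is irreducible and $\deg G<\deg X$. So the divisor is reduced and irreducible. It is non-degenerate, since $f$ is not a multiple of $g$. The hyperplane $t=h$ cuts on $Q$ a copy of the divisor $\{f=gh\}\subset Y$.

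The singular points of $Q$ other than $v$ are given by $f=g=0$ and $df=t\,dg$. As $X$ is smooth, at such a point we have $t\neq0$ and $dg\neq0$. Thus the closed set $\Sing(Q)$ misses the hyperplane $t=0$, and so it is finite.

At a singular point other than $v$, we may trivialize $\oc_Y(1)$ and take $g$ as a local coordinate on $Y$. The Hessian of $tg-f$ in the variables $t,g$ is $\left(\begin{smallmatrix}0&1\\1&*\end{smallmatrix}\right)$. So the quadratic part has rank at least $2$, and $Q$ satisfies the hypotheses of Theorem \ref{dense}.

The linear system spanned by $f$ and by the $gh$ has base locus $G\cap X$. By Lemma \ref{inv}, the orthogonal complement of its invariants is $H^m(X)^{\van}_{\perp G\cap X}$. Theorem \ref{ci} now follows from Theorem \ref{dense}.
\end{proof}

\section{Appendix}

We show that $R$ can be as complicated as the monodromy of an arbitrary linear system in lower dimension, and that Corollary \ref{bound} is sharp.

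\begin{proposition}\label{ex}
Let $d\geq2$ and $1\leq c\leq m/2$. Let $\Lambda'$ be a linear system of hypersurfaces of degree $d$ in $\Ps^{n-2c}$, with smooth general member $X'$. Then there is a subscheme $Z\subset Y=\Ps^n$, satisfying the hypotheses of Theorem \ref{main}, such that $\dim(B\setminus Z)=n-c$ and $R$ is isomorphic to the quotient of $H^{m-2c}(X')$ by its invariants.
\end{proposition}

\begin{proof}
Use coordinates $x=(x_0,\dots,x_{n-2c})$, $u_1,\dots,u_c$, $v_1,\dots,v_c$ on $\Ps^n$. Let $Z$ be defined by $u_1,\dots,u_c$ and by the forms $f'(x)$ of $\Lambda'$. The ideal they generate is saturated, because $v_1$ is a nonzerodivisor modulo it. So $\ic_Z(d)$ is globally generated and $B=\{u_1=\dots=u_c=0\}$. If $\{f'=0\}$ is smooth, so is the member
\[
f'(x)+\sum_{i=1}^c\big(u_iv_i^{d-1}+u_i^d\big)=0
\]
of $|\ic_Z(d)|$. Hence the general member $X$ is smooth.

The intersection $B\cap X$ is the cone over $X'$ with vertex $\Ps^{c-1}$. The complement of the vertex is a vector bundle of rank $c$ over $X'$, so $H_m(B\cap X)\cong H_{m-2c}(X')\cong H^{m-2c}(X')$. This identification is compatible with the linear projection $|\ic_Z(d)|\dashrightarrow\Lambda'$, which is surjective on fundamental groups of dense open sets. Now apply Theorem \ref{main}, (ii).
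\end{proof}

\begin{remark}
(i) Let $m\geq2$, $d\geq m+2$ and $c=\lfloor m/2\rfloor$, and let $\Lambda'$ be the complete linear system. Then $X'$ is a set of $d$ points or a plane curve of positive genus, so $R\neq0$. Also $P\neq0$, because $h^{m,0}(X)>0$. So $H^m(X)^{\van}_{\perp Z}$ is reducible, while $\dim(B\setminus Z)=\lfloor(m+1)/2\rfloor+1$ is the first value not allowed in Corollary \ref{bound}. Here $\dim Z=c-1$, and the tangent spaces of $Z$ have dimension $n-c$. So $Z$ even satisfies condition (0.1) of \cite{OS}, which is the standing hypothesis of \cite{DGF}.

(ii) For $m=1$ the hypothesis of Corollary \ref{bound} says only that $B\neq Y$. It cannot be dropped. For $Z=\{x_0^d=x_1^d=x_2^d\}\subset\Ps^2$, the system $|\ic_Z(d)|$ is a pencil of Fermat curves, and its monodromy acts through diagonal automorphisms of order dividing $d$. So the rational irreducible constituents have dimension less than $d$. For $d\geq4$ this is less than $\dim H^1(X)=(d-1)(d-2)$.
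\end{remark}

\end{document}
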